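\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tZ}{\tilde{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[A short proof of finite stature]{A Short Proof of Finite Stature for Graphs of Cube Complexes with Cyclonormal Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
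Li proved that the fundamental group of a compact graph of virtually special cube complexes has finite stature with respect to its vertex groups whenever the edge groups are cyclonormal. We give a short proof that replaces the analysis of quasilines by a count of vertex orbits. The same argument covers Li's extensions to almost cyclonormal edges and paths.
\end{abstract}

\maketitle

\section{Introduction}
Special cube complexes, defined by Haglund and Wise \cite{HW08}, link cubical geometry to subgroup separability. A basic problem is to decide when virtual specialness survives gluing. The Malnormal Combination Theorem gives one answer.

\begin{thm}[{\cite[Theorem 8.2]{HW12}}]
A compact nonpositively curved cube complex with hyperbolic fundamental group is virtually special if it can be cut into virtually special pieces along an embedded $2$-sided hyperplane whose fundamental group is malnormal.
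\end{thm}

In this paper the trivial group counts as cyclic. A subgroup $H\leq G$ is \textit{cyclonormal} when $H\cap gHg^{-1}$ is cyclic for all $g\in G\setminus H$. A graph of cube complexes has \textit{cyclonormal edges} when every attaching map sends the edge group to a cyclonormal subgroup of the vertex group. Under this hypothesis, Li showed that hyperbolicity is needed only for the pieces.

\begin{thm}[{\cite[Theorem 1.2]{Li}}]\label{thm: special}
A compact graph of nonpositively curved cube complexes with cyclonormal edges and hyperbolic vertex groups is virtually special.
\end{thm}

The route to this result is a finiteness property due to Huang and Wise \cite{HuW19}. Given a collection $\Omega$ of subgroups of $G$, consider all intersections $C$ of conjugates of members of $\Omega$. Then $G$ has \textit{finite stature} with respect to $\Omega$ if, for every $H\in\Omega$, the infinite groups $H\cap C$ fall into finitely many $H$-conjugacy classes. Li's main theorem is the following, and our purpose is to give a short proof of it.

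\begin{thm}[{\cite[Theorem 1.3]{Li}}]\label{thm: main}
If $X$ is a compact graph of virtually special cube complexes with cyclonormal edges, then $\pi_1X$ has finite stature with respect to its vertex groups.
\end{thm}

Li also treats almost cyclonormal edges and almost cyclonormal paths \cite[Theorem 6.4 and Corollary 6.7]{Li}. All three statements are cases of Theorem~\ref{thm: forks} below. For graphs of graphs, Li traces the result to Wise's thesis \cite[Part I, Theorem 4.5.4]{Wise}.

As in \cite{Li}, we bound the size of a complex representing the stabilizer of a path in the Bass--Serre tree. Two further ideas are taken from that paper. The pigeonhole principle makes the universal cover of a large complex overlap one of its translates, and cyclic subgroups are compared through translation lengths and unique roots. Our Lemma~\ref{lem: membership} and Proposition~\ref{prop: intersection} are variants of results of Shepherd \cite[Proposition 3.11]{She25} and Li \cite[Corollary 3.8]{Li}. We prove them directly, by a path-copying argument in the spirit of Shepherd's imitators \cite{She23}.

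The main simplification is in the treatment of the overlap. Li classifies the hyperplanes of a quasiline, constructs a periodic convex subcomplex that fellow-travels a geodesic, and transports it along the tree \cite[Sections 5 and 6.1]{Li}. We replace all of this by the dichotomy in Lemma~\ref{lem: overlap}. An element $\phi$, chosen in advance, either fixes both paths involved, and then the overlap has few $\la\phi\ra$-orbits of vertices, or it does not, and then the overlap has few vertices. In addition, Proposition~\ref{prop: intersection} allows infinite families, so passing from paths to arbitrary intersections needs no chain condition.

Apart from standard $\CAT(0)$ geometry, the proof of Theorem~\ref{thm: main} uses only the basic facts on special cube complexes quoted in Section~\ref{sec: special}. It uses no result of \cite{Li}.

\subsection*{Structure of the paper}
Section~\ref{sec: prelim} collects background. Section~\ref{sec: projection} bounds intersections of convex-cocompact subgroups of a virtually special group. Section~\ref{sec: stature} reduces finite stature to a bound for paths, and Section~\ref{sec: main} proves that bound.

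\section{Preliminary}\label{sec: prelim}
\subsection{Hyperplanes and convex subcomplexes}
Convex subcomplexes are assumed nonempty, and distances between vertices are measured in the $1$-skeleton. For a convex subcomplex $A$ of a $\CAT(0)$ cube complex, let $\cW(A)$ be the set of hyperplanes crossing $A$. We identify these with the hyperplanes of $A$ itself. Each vertex $x$ has a unique nearest vertex $\Pi_A(x)$ in $A$. The \textit{projection} $\Pi_A$ commutes with every automorphism preserving $A$. The following facts are standard; see \cite[Appendix B]{HW08}, \cite[Section 1]{Hagen} or \cite[Section 5]{She23}.

\begin{lem}\label{lem: gates}
Let $A,B$ be convex subcomplexes and let $x,y$ be vertices.
\begin{enumerate}
\item The hyperplanes separating $x$ from $\Pi_B(x)$ are those separating $x$ from $B$. Thus $\Pi_B(x)$ is the only vertex of $B$ on the same side as $x$ of every hyperplane in $\cW(B)$.
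\item The hyperplanes separating $\Pi_B(x)$ from $\Pi_B(y)$ are the members of $\cW(B)$ separating $x$ from $y$.
\item The image $\Pi_B(A)$ is a convex subcomplex of $B$, and $\cW(\Pi_B(A))=\cW(A)\cap\cW(B)$.
\item The hyperplanes crossing the convex hull $\Hull\{x,y\}$ are those separating $x$ from $y$.
\end{enumerate}
\end{lem}

\subsection{Translation length}
Let $X$ be a compact connected nonpositively curved cube complex. The group $\pi_1X$ is torsion-free and acts freely on the universal cover $\tX$. Write $\delta(g)$ for the translation length of $g\in\pi_1X$ in the $\CAT(0)$ metric. It is a conjugacy invariant, it is positive when $g\neq1$, and $\delta(g^k)=|k|\delta(g)$ \cite[Chapter II.6]{BH}.

\subsection{Special cube complexes}\label{sec: special}
\begin{thm}[{\cite[Theorem 1.1, Proposition 3.10, Corollary 7.9]{HW08}}]\label{thm: HW}
Let $Z$ be a compact connected virtually special cube complex and let $V=\pi_1Z$.
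\begin{enumerate}
\item There is a finite-index normal subgroup $V'\leq V$ such that $\tZ/V'$ has a local isometry to the Salvetti complex of a finitely generated right-angled Artin group. In particular, $V'$ embeds in that group.
\item A subgroup of $V$ that acts cocompactly on a convex subcomplex of $\tZ$ is separable, that is, an intersection of finite-index subgroups.
\end{enumerate}
\end{thm}

Label each oriented edge of $\tZ$ by its image in the Salvetti complex. The labels are $V'$-invariant, and edges crossing the same hyperplane in the same direction have the same label. By local injectivity, an edge path is determined by its initial vertex and its sequence of labels.

Right-angled Artin groups have unique roots: $g^k=h^k$ with $k\neq0$ forces $g=h$ \cite[Lemma 6.3]{Min}. We need a version in which only one of the two elements is known to lie in $V'$.

\begin{lem}\label{lem: roots}
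If $g\in V$ and $h\in V'$ satisfy $g^k=h^k$ for some $k\neq0$, then $g=h$.
\end{lem}
\begin{proof}
The elements $h$ and $ghg^{-1}$ of $V'$ have the same $k$th power, so they are equal. Thus $g$ and $h$ commute, and $(gh^{-1})^k=1$. Since $V$ is torsion-free, $g=h$.
\end{proof}

\section{Projection}\label{sec: projection}
In this section $Z$ is a compact connected nonpositively curved cube complex and $V=\pi_1Z$.

\begin{defn}
A \textit{pair} $(H,A)$ in $\tZ$ consists of a subgroup $H\leq V$ and an $H$-invariant convex subcomplex $A\subset\tZ$. Its \textit{volume} $\vol(H,A)$ is the number of $H$-orbits of vertices of $A$. The group $V$ acts on pairs by $g(H,A)=(gHg^{-1},gA)$.
\end{defn}

\begin{lem}\label{lem: volume}
Volume has the following properties.
\begin{enumerate}
\item If $(H,A)$ and $(H,B)$ are pairs, then $\vol(H,\Pi_B(A))\leq\vol(H,A)$.
\item If $(H,A)$ and $(H,B)$ are pairs with $\cW(A)\subset\cW(B)$, then $\vol(H,A)\leq\vol(H,B)$.
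\item For each $N$, there are finitely many $V$-orbits of pairs of volume at most $N$.
\end{enumerate}
\end{lem}
\begin{proof}
The map $\Pi_B\colon A\to B$ is $H$-equivariant, which gives (1). If $\cW(A)\subset\cW(B)$, it is injective on vertices by Lemma~\ref{lem: gates}(2), which gives (2).

For (3), translate $(H,A)$ so that $A$ contains a vertex $x$ from a fixed finite set. The $1$-skeleton of $A/H$ is connected and has at most $N$ vertices. So $H$ is generated by elements moving $x$ at most $2N$, and every vertex of $A$ is an $H$-translate of one within distance $N$ of $x$. This leaves finitely many choices for $(H,A)$.
\end{proof}

\begin{lem}\label{lem: membership}
Suppose $Z$ is virtually special. For each $N$ there is a finite-index subgroup $K\leq V$ with the following property. Let $(H,A)$ be a pair of volume at most $N$, and let $Y$ be a convex subcomplex with $\cW(Y)\subset\cW(A)$. If $g\in K$ and $gY\cap Y\neq\emptyset$, then $g\in H$.
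\end{lem}
\begin{proof}
We first arrange the case $Y=A$. By cocompactness, $\{g\in V\mid gA\cap A\neq\emptyset\}=HDH$ for a finite set $D$. Separability gives a finite-index subgroup $V_0\supset H$ that misses $D\setminus H$, so that $V_0\cap HDH=H$. Choose such a $V_0$ for one pair in each of the finitely many orbits of Lemma~\ref{lem: volume}(3). Let $K$ be a finite-index normal subgroup of $V$ contained in all of them and in $V'$. By normality, the case $Y=A$ now holds for every pair of volume at most $N$.

In general, take vertices $x$ and $x'=gx$ of $Y$, and put $a=\Pi_A(x)$ and $a'=\Pi_A(x')$. A hyperplane that does not cross $A$ separates neither $x$ from $x'$ nor $a$ from $a'$. By Lemma~\ref{lem: gates}, it follows that the hyperplanes crossing $C=\Hull\{x',a'\}$ are exactly those separating $x$ from $a$, and that $\Pi_C(x)=x'$ and $\Pi_C(a)=a'$.

Let $\gamma$ be a combinatorial geodesic from $x$ to $a$. Then $\Pi_C(\gamma)$ is an edge path from $x'$ to $a'$ crossing the same hyperplanes as $\gamma$, in the same order and directions. So $\Pi_C(\gamma)$ and $g\gamma$ have the same labels and the same initial vertex, and they coincide. Hence $ga=a'\in gA\cap A$, and $g\in H$ by the first case.
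\end{proof}

\begin{prop}\label{prop: intersection}
Suppose $Z$ is virtually special. For each $N$ there is an integer $f(N)$ with the following property. For every nonempty, possibly infinite, family $(H_i,A_i)_{i\in I}$ of pairs of volume at most $N$, there is a pair $(H,Y)$ with
\[
H=\bigcap_{i\in I}H_i,\qquad \cW(Y)=\bigcap_{i\in I}\cW(A_i),\qquad \vol(H,Y)\leq f(N).
\]
\end{prop}
\begin{proof}
Take $K$ from Lemma~\ref{lem: membership} and let $f(N)$ be the number of vertices of $\tZ/K$. Consider the convex subcomplexes $Y$ obtained from one of the $A_i$ by finitely many steps $Y\mapsto\Pi_Y(A_j)$. If $J$ is the set of all indices used, then $Y$ is invariant under $\bigcap_{j\in J}H_j\supset H$, and $\cW(Y)=\bigcap_{j\in J}\cW(A_j)$. By Lemma~\ref{lem: membership}, any $g\in K$ with $gY\cap Y\neq\emptyset$ lies in $\bigcap_{j\in J}H_j$ and so preserves $Y$. Therefore $Y$ is a connected component of the subcomplex $KY=\bigcup_{g\in K}gY$.

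There are only finitely many $K$-invariant subcomplexes of $\tZ$, so we may choose $Y$ with $KY$ minimal. For any $i\in I$, the subcomplex $Y'=\Pi_Y(A_i)\subset Y$ then satisfies $KY'=KY$. Both $Y'$ and $Y$ are components of this complex, so $Y'=Y$ and $\cW(Y)\subset\cW(A_i)$. Thus $\cW(Y)=\bigcap_{i\in I}\cW(A_i)$. By Lemma~\ref{lem: membership} again, vertices of $Y$ in the same $K$-orbit are in the same $H$-orbit. Hence $\vol(H,Y)\leq f(N)$.
\end{proof}

\section{Stature}\label{sec: stature}
\subsection{Graph of cube complexes}
A \textit{graph of nonpositively curved cube complexes} $X$ is built over a connected graph from connected nonpositively curved vertex spaces $X_v$ and edge spaces $X_e$. The two ends of each $X_e\times[0,1]$ are attached to the corresponding vertex spaces by local isometries. Loops and multiple edges are allowed. The complex $X$ is nonpositively curved, and $G=\pi_1X$ acts on the Bass--Serre tree $\cT$. Over each vertex $u$ of $\cT$ lies a convex subcomplex $\tX_u\subset\tX$, the universal cover of a vertex space. Over each edge $e$ lies a hyperplane carrier $\tX_e\times[0,1]$, which separates the two adjacent vertex spaces. See \cite{SW,HuW24}.

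\emph{From now on, $X$ is compact and its vertex spaces are virtually special.} As there are finitely many vertex spaces, we may fix one function $f$ for which Proposition~\ref{prop: intersection} holds in every $\tX_u$. Paths in $\cT$ are always finite and without backtracking.

\begin{defn}
For a finite subtree $S\subset\cT$, let $G_S$ be its pointwise stabilizer, and let $\cW(S)$ be the set of hyperplanes of $\tX$ that cross $\tX_u$ for every vertex $u$ of $S$. A \textit{core} of $S$ is a $G_S$-invariant convex subcomplex $Y\subset\tX$ with $\cW(Y)=\cW(S)$. We set $\vol(S)=\vol(G_S,Y)$.
\end{defn}

Cores exist by Lemma~\ref{lem: gates}(3): start with $Y=\tX$ and replace $Y$ by $\Pi_Y(\tX_u)$ for each vertex $u$ of $S$ in turn. By Lemma~\ref{lem: volume}(2), the number $\vol(S)$ does not depend on the core.

\begin{lem}\label{lem: cores}
Let $S\subset\cT$ be a finite subtree.
\begin{enumerate}
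\item Every core of a subtree of $S$ contains a core of $S$. In particular, $\tX_u$ contains a core of $S$ for each vertex $u$ of $S$.
\item The number $\vol(S)$ is bounded in terms of $X$ and the number of edges of $S$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), project any core of $S$ to the given core. For (2), a vertex $u$ has core $\tX_u$ and an edge $e$ has core $\tX_e\times\{0\}$. Their quotients are the vertex and edge spaces of $X$, so the volumes are bounded. If $S$ has at least two edges, write $S=S_1\cup S_2$, where $S_1,S_2$ are smaller subtrees sharing a vertex $u$. Then $G_S=G_{S_1}\cap G_{S_2}$ and $\cW(S)=\cW(S_1)\cap\cW(S_2)$. If $N$ bounds $\vol(S_1)$ and $\vol(S_2)$, then Proposition~\ref{prop: intersection}, applied to their cores in $\tX_u$, gives $\vol(S)\leq f(N)$. The claim follows by induction.
\end{proof}

\subsection{Finite stature}
\begin{lem}\label{lem: stature}
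If there is $N$ such that $\vol(\rho)\leq N$ for all paths $\rho\subset\cT$, then $G$ has finite stature with respect to its vertex groups.
\end{lem}
\begin{proof}
The conjugates of the vertex groups are the vertex stabilizers of $\cT$. So the subgroups of a vertex group $G_v$ that must be counted have the form $H=\bigcap_{u\in U}G_{[v,u]}$, for a set of vertices $U\ni v$. Apply Proposition~\ref{prop: intersection} to cores in $\tX_v$ of the paths $[v,u]$. It gives a pair $(H,Y)$ in $\tX_v$ of volume at most $f(N)$. By Lemma~\ref{lem: volume}(3), there are finitely many such $H$ up to conjugacy in $G_v$.
\end{proof}

\section{Graph of cube complexes with cyclic forks}\label{sec: main}
\subsection{Cyclic forks}
\begin{defn}
Fix an integer $r\geq0$. An element $g\in G$ \textit{splits} a path $\tau=(u_0,\dots,u_{r+1})$ in $\cT$ if it fixes $u_0,\dots,u_r$ and moves $u_{r+1}$. The subtree $F=\tau\cup g\tau$, which has $r+2$ edges, is then called an \textit{$r$-fork}. We say that $X$ has \textit{cyclic $r$-forks} if $G_F$ is cyclic for every $r$-fork $F$.
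\end{defn}

\begin{rmk}\label{rmk: hypotheses}
A $0$-fork consists of two edges $e,ge$ at a vertex $u$, with $g\in G_u\setminus G_e$. So having cyclonormal edges is the same as having cyclic $0$-forks. To compare with Li's other hypotheses, consider the following condition.
\begin{itemize}
\item[$(\mathrm{C}_n)$] If $\rho,\sigma,\sigma'$ are distinct paths of length $n$ starting at a vertex $u$, and $\sigma'\in G_u\cdot\sigma$, then $G_\rho\cap G_\sigma\cap G_{\sigma'}$ is cyclic.
\end{itemize}
Identify the cosets of $G_\sigma$ in $G_u$ with the translates of $\sigma$. Then \textit{almost cyclonormal edges} \cite[Definition 6.1]{Li} is the condition $(\mathrm{C}_1)$, and \textit{almost cyclonormal paths of length $n$} \cite[Definition 6.6]{Li} implies $(\mathrm{C}_n)$.

In turn, $(\mathrm{C}_n)$ implies that $X$ has cyclic $(2n-1)$-forks. Indeed, let $g$ split a path $\tau$ of length $2n$. Let $\rho,\sigma$ be the first and second halves of $\tau$, both read from its midpoint $u$. Then $g\in G_u$, and $\tau\cup g\tau$ is the union of the three distinct paths $\rho,\sigma,g\sigma$.
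\end{rmk}

The next statement therefore contains Theorem~\ref{thm: main} and both of its extensions in \cite{Li}.

\begin{thm}\label{thm: forks}
Let $X$ be a compact graph of virtually special cube complexes with cyclic $r$-forks for some $r\geq0$. Then $\pi_1X$ has finite stature with respect to its vertex groups.
\end{thm}

Theorem~\ref{thm: special} is the case $r=0$ of the following consequence.

\begin{cor}
A compact graph of nonpositively curved cube complexes with cyclic $r$-forks and hyperbolic vertex groups is virtually special.
\end{cor}
\begin{proof}
A compact nonpositively curved cube complex with hyperbolic fundamental group is virtually special \cite[Theorem 1.1]{Agol}, so Theorem~\ref{thm: forks} applies. For a compact graph of nonpositively curved cube complexes with hyperbolic vertex groups, finite stature with respect to those groups is equivalent to virtual specialness \cite[Theorem 1.4]{HuW24}.
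\end{proof}

\subsection{Bounding the volume of paths}
Assume that $X$ has cyclic $r$-forks, and call them simply forks. We first choose one element for each fork.

\begin{lem}\label{lem: elements}
There are an integer $N$ and, for each fork $F$, an element $\phi_F\in G_F$ such that:
\begin{enumerate}
\item $\vol(\la\phi_F\ra,L)\leq N$ for every core $L$ of $F$;
\item if $\phi_F$ splits a path with last edge $e$, then $\la\phi_F\ra\cap G_e=\{1\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Forks have bounded volume by Lemma~\ref{lem: cores}(2). If $G_F$ is trivial, take $\phi_F=1$. Otherwise let $c_F$ generate $G_F$. By Lemma~\ref{lem: volume}(3), applied to $X$, the groups $G_F$ lie in finitely many conjugacy classes, so $\delta(c_F)$ takes finitely many values. Sort these values into classes with rational ratios, and pick a common integer multiple in each class. This gives bounded positive integers $k_F$ with
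\[
k_F\,\delta(c_F)=k_{F'}\,\delta(c_{F'})\quad\text{whenever}\quad\delta(c_F)/\delta(c_{F'})\in\mathbb{Q}.
\]
For each vertex $u$ of $\cT$ choose $G_u'\leq G_u$ as in Theorem~\ref{thm: HW}(1), with all the indices dividing one integer $m>0$. Put $\phi_F=c_F^{mk_F}$. Then (1) holds because the exponents are bounded. Moreover, $\phi_F\in G_u'$ for every vertex $u$ of $F$.

For (2), let $\phi=\phi_F$ split a path $\tau$ with last edge $e$, and let $u$ be the initial vertex of $\tau$. Suppose $\phi^j\in G_e$ with $j\neq0$. Then $\phi^j$ fixes $\tau$, and hence also $\phi\tau$. So it is a nontrivial element of the cyclic group $G_{F'}$, where $F'=\tau\cup\phi\tau$. It follows that $\phi^a=\phi_{F'}^{\,b}$ for some nonzero $a,b$. In particular $\delta(c_F)/\delta(c_{F'})$ is rational, so $\delta(\phi)=\delta(\phi_{F'})$ and $b=\pm a$. Since $\phi\in G_u$ and $\phi_{F'}\in G_u'$, Lemma~\ref{lem: roots} gives $\phi=\phi_{F'}^{\pm1}$. Then $\phi$ fixes $e$, a contradiction.
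\end{proof}

Enlarge $N$ so that also $\vol(e)\leq N$ for all edges $e$ of $\cT$, and set $R=\max\{N,f(N)\}$.

\begin{lem}\label{lem: overlap}
Let $\rho=(u_0,\dots,u_n)$ be a path with $n>r$, and let $Y$ be a core of $\rho$. If $g\in G\setminus G_\rho$ fixes $u_0,\dots,u_r$, then the vertices of $Y\cap gY$ lie in at most $R$ orbits of $G_\rho$.
\end{lem}
\begin{proof}
We may assume that $Q=Y\cap gY$ is nonempty. It is convex, and $\cW(Q)\subset\cW(\rho\cup g\rho)$. Let $\tau\subset\rho$ be the subpath of length $r+1$ ending at the first vertex moved by $g$. Then $F=\tau\cup g\tau$ is a fork in $\rho\cup g\rho$. Let $\phi=\phi_F$ and let $L$ be a core of $F$, so that $\cW(Q)\subset\cW(L)$.

\smallskip\noindent
\textbf{Case 1.} \textit{The element $\phi$ fixes $\rho\cup g\rho$ pointwise.} Then $\phi$ preserves $Y$ and $gY$, and hence $Q$. Lemma~\ref{lem: volume}(2) gives $\vol(\la\phi\ra,Q)\leq\vol(\la\phi\ra,L)\leq N$. This suffices because $\phi\in G_\rho$.

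\smallskip\noindent
\textbf{Case 2.} \textit{The element $\phi$ moves a vertex of $\rho$ or of $g\rho$.} The part of that path fixed by $\phi$ is a proper subpath containing $\tau$ or $g\tau$. So the path has an edge $e$ with exactly one fixed endpoint $u$, and $\phi$ splits the path formed by $r$ fixed edges followed by $e$. By Lemma~\ref{lem: elements}(2), $\la\phi\ra\cap G_e=\{1\}$.

Let $E\subset\tX_u$ be a core of $e$. The pairs $(\la\phi\ra,\Pi_{\tX_u}(L))$ and $(G_e,E)$ in $\tX_u$ have volume at most $N$, the first by Lemma~\ref{lem: volume}(1). Their groups intersect trivially, so Proposition~\ref{prop: intersection} yields a convex subcomplex $B$ with at most $f(N)$ vertices and
\[
\cW(B)=\cW(F)\cap\cW(e)\supset\cW(Q).
\]
By Lemma~\ref{lem: volume}(2) for the trivial group, $Q$ has at most $f(N)$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: forks}]
By Lemmas~\ref{lem: stature} and~\ref{lem: cores}(2), it is enough to bound $\vol(\rho)$ for paths $\rho$ of length greater than $r$. Let $\sigma$ be the initial subpath of $\rho$ of length $r$. Choose a core $Y_\sigma$ of $\sigma$ and a core $Y\subset Y_\sigma$ of $\rho$. Let $\Delta$ be the maximal valence in the $1$-skeleton of $\tX$. The edge paths of length $R$ in $Y_\sigma$ fall into at most $\vol(\sigma)\Delta^R$ orbits of $G_\sigma$. By Lemma~\ref{lem: cores}(2), this number is at most an integer $M$ independent of $\rho$.

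Suppose the $1$-skeleton of $Y/G_\rho$ has diameter at least $M+R$. Lifting a geodesic gives an edge path $(y_0,\dots,y_{M+R})$ in $Y$ whose vertices lie in distinct $G_\rho$-orbits. It has $M+1$ subpaths of length $R$, so there are $i\neq j$ and $g\in G_\sigma$ with
\[
g(y_i,\dots,y_{i+R})=(y_j,\dots,y_{j+R}).
\]
Since $gy_i=y_j$, we have $g\notin G_\rho$. But $Y\cap gY$ contains $y_j,\dots,y_{j+R}$, which lie in $R+1$ distinct $G_\rho$-orbits. This contradicts Lemma~\ref{lem: overlap}. So the diameter is less than $M+R$, and $\vol(\rho)\leq(\Delta+1)^{M+R}$.
\end{proof}

\begin{thebibliography}{HuW24}

\bibitem[Ago13]{Agol}
Ian Agol.
\newblock The virtual Haken conjecture.
\newblock {\em Doc. Math.}, 18:1045--1087, 2013.
\newblock With an appendix by Ian Agol, Daniel Groves, and Jason Manning.

\bibitem[BH99]{BH}
Martin~R. Bridson and Andr\'e Haefliger.
\newblock {\em Metric Spaces of Non-Positive Curvature}.
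\newblock Springer, 1999.

\bibitem[Hag19]{Hagen}
Mark~F. Hagen.
\newblock Lecture notes on CAT(0) cube complexes, median graphs, and cubulating groups.
\newblock \url{https://www.wescac.net/into_the_forest.pdf}, 2019.

\bibitem[HW08]{HW08}
Fr\'ed\'eric Haglund and Daniel~T. Wise.
\newblock Special cube complexes.
\newblock {\em Geom. Funct. Anal.}, 17(5):1551--1620, 2008.

\bibitem[HW12]{HW12}
Fr\'ed\'eric Haglund and Daniel~T. Wise.
\newblock A combination theorem for special cube complexes.
\newblock {\em Ann. of Math.}, 176(3):1427--1482, 2012.

\bibitem[HuW19]{HuW19}
Jingyin Huang and Daniel~T. Wise.
\newblock Stature and separability in graphs of groups.
\newblock arXiv:1904.06021, 2019.

\bibitem[HuW24]{HuW24}
Jingyin Huang and Daniel~T. Wise.
\newblock Virtual specialness of certain graphs of special cube complexes.
\newblock {\em Math. Ann.}, 388:329--357, 2024.

\bibitem[Li26]{Li}
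Changqian Li.
\newblock Finite stature in graphs of cube complexes with cyclonormal edges.
\newblock arXiv:2601.01057, 2026.

\bibitem[Min12]{Min}
Ashot Minasyan.
\newblock Hereditary conjugacy separability of right angled Artin groups and its applications.
\newblock {\em Groups Geom. Dyn.}, 6(2):335--388, 2012.

\bibitem[SW79]{SW}
Peter Scott and Terry Wall.
\newblock Topological methods in group theory.
\newblock In {\em Homological Group Theory}, pages 137--203. Cambridge University Press, 1979.

\bibitem[She23]{She23}
Sam Shepherd.
\newblock Imitator homomorphisms for special cube complexes.
\newblock {\em Trans. Amer. Math. Soc.}, 376:599--641, 2023.

\bibitem[She25]{She25}
Sam Shepherd.
\newblock Product separability for special cube complexes.
\newblock arXiv:2412.08248, 2025.

\bibitem[Wis96]{Wise}
Daniel~T. Wise.
\newblock {\em Non-positively curved squared complexes: Aperiodic tilings and non-residually finite groups}.
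\newblock Ph.D. thesis, Princeton University, 1996.

\end{thebibliography}

\end{document}
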